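\documentclass[12pt]{amsart}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\newtheorem{CONJ}[THM]{Conjecture}
\newtheorem{EG}[THM]{Example}
\numberwithin{equation}{section}

\usepackage{amsmath,amssymb,euscript}

\newcommand{\none}{\varnothing}
\newcommand{\drop}{\smallsetminus}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\A}{\EuScript{A}}
\newcommand{\B}{\EuScript{B}}
\newcommand{\C}{\EuScript{C}}
\newcommand{\J}{\EuScript{J}}
\newcommand{\PP}{\EuScript{P}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\begin{document}

\title[Negative correlation and rooted minors]{Negative correlation in random forests and rooted $\K_4$--minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{spanning forest, Rayleigh monotonicity, rooted minor, two disjoint paths, stable polynomial.}
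\subjclass{05A20;\ 05C83, 60C05, 82B20.}

\begin{abstract}
It is conjectured that any two edges of a weighted random forest of a finite graph are negatively correlated. We prove this for every pair of edges that cannot be made opposite in a $\K_4$--minor. This is the inequality predicted by a conjecture of Wagner, and it contains both his theorem on forests of series--parallel graphs and Purbhoo's recent theorem on adjacent edges. For two edges on a common face of a plane graph, the Rayleigh difference has nonnegative coefficients after multiplication by $\prod_g(1+y_g)^2$. For a planar graph, some multiplier with nonnegative coefficients has this effect if and only if there is no such minor. The main new tool is a coefficientwise correlation inequality for extremal instances of the Lov\'asz Local Lemma.
\end{abstract}

\maketitle

\section{Introduction.}

Give each edge $g$ of a finite graph a weight $y_g>0$, and choose an acyclic set of edges $F$ with probability proportional to $\prod_{g\in F}y_g$. The \emph{Forest Conjecture} is that
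\begin{equation}\label{nc}
\Pr[e,f\in F]\leq\Pr[e\in F]\cdot\Pr[f\in F]
\end{equation}
for all distinct edges $e$ and $f$. It goes back to Kahn \cite{Ka} and Winkler; see Grimmett and Winkler \cite{GW}. Wagner \cite{Wa} studied it as part of a plan for proving Mason's Conjecture. That conjecture has since been proved by other means \cite{ALOV,BH}, but the Forest Conjecture is still open.

Wagner \cite{Wa} and Semple and Welsh \cite{SW} proved (\ref{nc}) for series--parallel graphs, which are the graphs with no $\K_4$--minor. Purbhoo \cite{Pu} has recently proved it for adjacent edges of an arbitrary graph. It is also known for complete graphs with unit weights \cite{Gu}, and for a large common weight under a nondegeneracy hypothesis \cite{CR}. In general it is known only with a constant factor on the right side. Br\"and\'en and Huh \cite{BH} obtain $2$, Purbhoo \cite{Pu} obtains about $1.7$, and Leake and Li \cite{LL} obtain $4/3$ for uniform forests.

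Wagner proposed that the difficulty lies in one configuration. Say that $e$ and $f$ are \emph{crossed} if the graph has a $\K_4$--minor in which they are opposite edges. His Conjecture 5.4 is that if $e$ and $f$ are not crossed then (\ref{nc}) holds, and even holds coefficient by coefficient. We prove the inequality for all uncrossed pairs, in all graphs and for all weights. For planar graphs we also prove the statement about coefficients up to a multiplier, together with its converse. We do not remove the multiplier, and we do not prove (\ref{nc}) for crossed pairs.

Section 2 fixes the notation and states the main result, Theorem \ref{main}. In Section 3 we show that no multiplier can work for a crossed pair. We also use the two paths theorem to show that an uncrossed pair of disjoint edges lies on the outer face of a plane graph, except that arbitrary networks may be attached to its triangular faces.

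In Section 4 we prove a general coefficientwise inequality, Theorem \ref{pattern}, and apply it to the planar dual to treat two edges on a face. We also treat two edges at a vertex. In Section 5 we use stable polynomials to replace each attached network by a planar one. Section 6 assembles the proof and draws some consequences.

\section{Rayleigh Differences of Graphs.}

2.1. \ \textsc{notation.}\\

Graphs may have loops and parallel edges. For $\G=(V,E)$ let $\y=\{y_g:\ g\in E\}$ be indeterminates, and put $\y^A:=\prod_{g\in A}y_g$. Let $I(\G)$ be the sum of $\y^F$ over all forests $F\subseteq E$. Let $S(\G)$ be the sum of $\y^A$ over all $A\subseteq E$ for which $(V,A)$ is connected.

We use the notation of \cite{Wa}. For a multiaffine polynomial $Z$ put $Z^e:=Z|_{y_e=0}$ and $Z_e:=\partial Z/\partial y_e$. The \emph{Rayleigh difference} is
$$\Delta Z\{e,f\}:=Z_eZ_f-Z_{ef}Z=Z_e^fZ_f^e-Z_{ef}Z^{ef}.$$
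Inequality (\ref{nc}) says that $\Delta I(\G)\{e,f\}\geq0$. In any third variable,
\begin{equation}\label{quad}
\Delta Z\{e,f\}=\Delta Z^g\{e,f\}+y_g\Theta+y_g^2\,\Delta Z_g\{e,f\},
\end{equation}
where $\Theta$ does not involve $y_g$. Also $I(\G)^g=I(\G\drop g)$, and $I(\G)_g=I(\G/g)$ if $g$ is not a loop.

Write $P\gg Q$ if all coefficients of $P-Q$ are nonnegative. A rational function is \emph{subtraction--free} if it equals $P/Q$ with $P\gg0$, $Q\gg0$ and $Q\neq0$. This class contains $0$. It is closed under sums and products, and under division by and substitution of its nonzero members. Its members are nonnegative for $\y>\zero$.\\

2.2. \ \textsc{the main theorem.}\\

\begin{EG}\label{k4}\emph{
Number the edges of $\K_4$ so that $\{1,6\}$, $\{2,5\}$ and $\{3,4\}$ are the opposite pairs. The homogeneous part of highest degree in $\Delta I(\K_4)\{1,6\}$ is the Rayleigh difference for spanning trees, which is $(y_2y_5-y_3y_4)^2$.
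}\end{EG}

The following is Conjecture 5.4 of \cite{Wa}. Its analogue for spanning trees follows from work of Choe and Wagner \cite{CW}.

\begin{CONJ}[Wagner]\label{wagner}
If $e$ and $f$ are not crossed in $\G$ then $\Delta I(\G)\{e,f\}\gg0$.
\end{CONJ}

\begin{THM}\label{main}
Let $e$ and $f$ be distinct edges of a graph $\G$, and let $\Delta:=\Delta I(\G)\{e,f\}$.\\
\textup{(a)}\ If $e$ and $f$ are not crossed then $\Delta\geq0$ for all $\y>\zero$.\\
\textup{(b)}\ If $\G$ is a plane graph and $e$ and $f$ lie on a common face, then
$$\Delta\cdot\prod_{g\neq e,f}(1+y_g)^2\gg0.$$
\textup{(c)}\ If $e$ and $f$ have a common end then $\Delta$ is subtraction--free.\\
\textup{(d)}\ If $\G$ is planar, then $\Delta$ is subtraction--free if and only if $e$ and $f$ are not crossed.
\end{THM}

\section{Necessary Conditions.}

3.1. \ \textsc{crossed pairs.}\\

\begin{PROP}\label{crossed}
If $e$ and $f$ are crossed in $\G$ then $\Delta I(\G)\{e,f\}$ is not subtraction--free.
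\end{PROP}
\begin{proof}
Consider three operations on nonzero polynomials: taking the coefficient of the lowest power of $y_g$, taking that of the highest power of $y_g$, and taking the homogeneous part of highest degree. Each is multiplicative and preserves nonnegativity of coefficients. So each takes a nonzero subtraction--free polynomial to another one.

Obtain $\K_4$ from $\G$ one edge at a time, with $e$ and $f$ opposite. The final Rayleigh difference is nonzero, so by (\ref{quad}) all the earlier ones are nonzero, and each comes from its predecessor by one of the first two operations. The third operation then gives $(y_2y_5-y_3y_4)^2$. This vanishes at a positive point, which a nonzero subtraction--free function cannot do.
\end{proof}

\vspace{4mm}

3.2. \ \textsc{uncrossed pairs.}\\

For distinct vertices $a,b,c,d$, an \emph{$(ac,bd)$--linkage} is a pair of vertex--disjoint paths, one from $a$ to $c$ and one from $b$ to $d$. The next lemma is implicit in \cite{CW}; we give a direct proof.

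\begin{LMA}\label{link}
Let $e=ab$ and $f=cd$ have four distinct ends. If $\G$ has both an $(ac,bd)$--linkage and an $(ad,bc)$--linkage then $e$ and $f$ are crossed.
\end{LMA}
\begin{proof}
Choose linkages $P=P_1\cup P_2$ of the first kind and $Q=Q_1\cup Q_2$ of the second kind so that $P\cup Q$ has as few edges as possible. Neither uses $e$ or $f$. A \emph{rung} is a nontrivial subpath of $Q$ with both ends on $P$ and with no edge or internal vertex in $P$. The rungs are internally disjoint, and they partition the edges of $Q$ outside $P$.

Suppose that a rung has both ends $u,v$ on the same $P_i$. Since $Q$ is acyclic, the part of $P_i$ between $u$ and $v$ has an edge outside $Q$. Replacing that part by the rung reduces $P\cup Q$, a contradiction. So every rung joins $P_1$ to $P_2$.

Order $P_1$ from $a$ to $c$, and $P_2$ from $b$ to $d$. There must be rungs with ends $u_1,u_2$ and $v_1,v_2$ such that $u_1<v_1$ on $P_1$ and $u_2>v_2$ on $P_2$. Otherwise $P\cup Q$ could be drawn without crossings in a rectangle with $P_1$ and $P_2$ as opposite sides, and $Q_1$ and $Q_2$ would be disjoint curves joining opposite corners. These two rungs and the cycle $P\cup\{e,f\}$ form a subdivision of $\K_4$. The edge $e$ lies on the branch from $u_1$ to $v_2$, and $f$ lies on the opposite branch from $v_1$ to $u_2$.
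\end{proof}

A \emph{web with frame $abdc$} is built as follows. Start with a simple plane graph, the \emph{rib}, whose outer face is bounded by the $4$--cycle $abdc$ and whose other faces are triangles. For each triangular face $T$ add a complete graph on a possibly empty set $X_T$ of new vertices, and join all of $X_T$ to the three vertices of $T$. We use the two paths theorem of Seymour \cite{Sey} and Thomassen \cite{Th} in Thomassen's form.

\begin{THM}[Seymour, Thomassen]\label{web}
If a simple graph has distinct vertices $a,b,c,d$ and no $(ad,bc)$--linkage, then it is a spanning subgraph of a web with frame $abdc$.
\end{THM}

\section{Sufficient Conditions.}

4.1. \ \textsc{extremal families of patterns.}\\

Let $\Omega=\prod_{i\in U}\Omega_i$ be a finite product of finite sets. Give $x\in\Omega$ the weight $\prod_{i\in U}w_{i,x_i}$, where the $w_{i,s}$ are indeterminates. A \emph{pattern} is an assignment of values to some set of coordinates, its \emph{domain}. A point \emph{contains} a pattern if it agrees with it on the domain, and otherwise \emph{avoids} it. Two patterns \emph{clash} if they give different values to some coordinate.

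An indexed family of patterns is \emph{extremal} if any two of its members either clash or have disjoint domains. The empty pattern is allowed. For a family $\PP$, let $Z(\PP)$ be the total weight of the points that avoid all members of $\PP$.

These families are extremal instances of the Lov\'asz Local Lemma \cite{GJL}. For nonnegative numerical weights, the next inequality is the log--submodularity of Shearer's polynomial; see Corollary 2.27 of Scott and Sokal \cite{SS}. For $\C=\none$ it follows from Reimer's theorem \cite{Re}. We need it coefficientwise and with $\C$ arbitrary.

\begin{THM}\label{pattern}
If $\A$, $\B$, $\C$ are pairwise disjoint subfamilies of an extremal family, then
$$Z(\A\cup\C)\,Z(\B\cup\C)\gg Z(\A\cup\B\cup\C)\,Z(\C).$$
\end{THM}
\begin{proof}
We use induction on $|U|$. If $\B$ contains an empty pattern then both sides are zero, so assume that it does not. If $U=\none$ this forces $\B=\none$, and the two sides are equal.

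The left side enumerates the set $L$ of pairs $(x,x')$ in which $x$ avoids $\A\cup\C$ and $x'$ avoids $\B\cup\C$. The right side enumerates the set $R$ of pairs in which $x$ avoids $\A\cup\B\cup\C$ and $x'$ avoids $\C$. For $\J\subseteq\B$, let $L_\J$ consist of the pairs in $L$ for which $\J$ is exactly the set of members of $\B$ contained in $x$. Define $R_\J\subseteq R$ in the same way, using $x'$. Then $L_\none=R_\none$.

Fix $\J\neq\none$. We may assume that its members have disjoint domains, since otherwise $L_\J$ and $R_\J$ are empty. They combine into one pattern $\eta$ with domain $D\neq\none$. By extremality, every pattern outside $\J$ whose domain meets $D$ clashes with $\eta$.

Fix also an assignment $\xi$ on $D$. Let $L_{\J,\xi}$ be the part of $L_\J$ with $x'|_D=\xi$, and let $R_{\J,\xi}$ be the part of $R_\J$ with $x|_D=\xi$. In both sets the coordinates in $D$ contribute the same monomial $m$, namely the product of the weights of $\eta$ and $\xi$. Define three families on $U\drop D$:
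\begin{itemize}
\item $\A'$ consists of the members of $\A$ whose domains miss $D$;
\item $\C'$ consists of the members of $\B\cup\C$ whose domains miss $D$;
\item $\B'$ consists of the restrictions to $U\drop D$ of those members of $\B\cup\C$ whose domains meet $D$ and which do not clash with $\xi$.
\end{itemize}
Their union is extremal. Indeed, two of the original patterns used here cannot clash inside $D$, so every clash between them survives the restriction.

A point that agrees with $\eta$ automatically avoids every pattern outside $\J$ that meets $D$. Hence the weight of $L_{\J,\xi}$ is exactly
$$m\,Z(\A'\cup\C')\,Z(\B'\cup\C').$$
For a pair in $R_{\J,\xi}$, the restriction of $x$ avoids $\A'\cup\B'\cup\C'$ and the restriction of $x'$ avoids $\C'$. So the weight of $R_{\J,\xi}$ is coefficientwise at most
$$m\,Z(\A'\cup\B'\cup\C')\,Z(\C').$$
Apply the induction hypothesis, and sum over $\J$ and $\xi$.
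\end{proof}

\vspace{4mm}

4.2. \ \textsc{edges on a face.}\\

Connectivity can be encoded by an extremal family, as in the cluster--popping algorithm of Gorodezky and Pak \cite{GP} and Guo and Jerrum \cite{GJ}.

\begin{PROP}\label{span}
If $e$ and $f$ have a common end in $\G$ then
$$\Delta S(\G)\{e,f\}\cdot\prod_{g\neq e,f}(1+y_g)^2\gg0.$$
\end{PROP}
\begin{proof}
Let $e=oa$ and $f=ob$, where $o,a,b$ need not be distinct. Let $\HH:=\G\drop\{e,f\}$ and $M:=\prod_{g\neq e,f}(1+y_g)$. For $X\subseteq V$, let $S_X$ enumerate the edge sets of $\HH$ that connect every vertex to $X\cup\{o\}$. Then
$$\Delta S(\G)\{e,f\}=S_{\{a\}}S_{\{b\}}-S_{\{a,b\}}S_\none.$$

Replace each edge $g$ of $\HH$ by two opposite arcs of weight $y_g$. Let $R_X$ enumerate the arc sets in which every vertex has a directed path to $X\cup\{o\}$. Then
\begin{equation}\label{bidir}
R_X=M\cdot S_X.
\end{equation}
This is a known identity (see \cite{GJ,McD}), with the following proof. Let each edge $g$, and each of its arcs, be present independently with probability $y_g/(1+y_g)$. Grow a vertex set $W$ from $X\cup\{o\}$ by repeatedly testing an untested edge with exactly one end in $W$, and adding the other end if the test succeeds. In the undirected model the test is whether the edge is present. In the directed model it is whether the arc pointing into $W$ is present. No edge is tested twice, so the two processes have the same law. Their probabilities of ending with $W=V$ are $S_X/M$ and $R_X/M^2$, which proves (\ref{bidir}).

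Now let $\Omega_v$ be the set of all subsets of the arcs leaving $v$, each weighted by the product of its arc weights. Take one pattern for each nonempty $D\subseteq V\drop\{o\}$ and each assignment on $D$ that makes $D$ strongly connected with no arc leaving it. If two such patterns do not clash then some digraph contains both, and their domains are strong components of that digraph. Thus the domains are disjoint or the patterns are equal, so the family is extremal.

Every vertex of a digraph has a path to some strong component that no arc leaves. Hence $R_X$ enumerates the points avoiding all patterns whose domains miss $X$. Let $\A$ consist of the patterns whose domains contain $a$ but not $b$. Let $\B$ consist of those with $b$ but not $a$, and $\C$ of those with neither. Then
$$R_{\{b\}}=Z(\A\cup\C),\quad R_{\{a\}}=Z(\B\cup\C),\quad R_{\{a,b\}}=Z(\C),$$
and $Z(\A\cup\B\cup\C)\gg R_\none$. Theorem \ref{pattern} gives $R_{\{a\}}R_{\{b\}}\gg R_{\{a,b\}}R_\none$, and (\ref{bidir}) finishes the proof.
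\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume that $\G$ is connected, by adding bridges whose weights are later set to zero. In the planar dual $\G^*$ the edges $e$ and $f$ have a common end. The forests of $\G$ are the complements of the connected spanning subgraphs of $\G^*$. With $E':=E\drop\{e,f\}$ it follows that
$$\Delta I(\G)\{e,f\}(\y)=(\y^{E'})^2\,\Delta S(\G^*)\{e,f\}(1/\y).$$
Let $P\gg0$ be the polynomial of Proposition \ref{span} for $\G^*$. Since $1+y_g=y_g(1+1/y_g)$, the polynomial in part (b) equals $(\y^{E'})^4P(1/\y)$, which has the same coefficients as $P$.
\end{proof}

\vspace{4mm}

4.3. \ \textsc{edges at a vertex.}\\

Let $\HH$ be a loopless graph on $V$. For $O\subseteq V$, let $I_O$ enumerate the forests of $\HH$ with at most one vertex of $O$ in each component. Put $x_v:=1+\sum_{g\ni v}y_g$. A \emph{piece} is either an edge $g$, of weight $y_g+y_g^2$, or a cycle $C$ of length at least two, of weight $2\y^C$. We write $w(C)$ for the weight of a piece $C$, and $O+C$ for the union of $O$ with its vertex set.

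The next lemma rests on the device of rooting a tree positively at its vertices and negatively at its edges, which comes from \cite{CJSSS}; see also \cite{Pu,Wa}.

\begin{LMA}\label{rec}
For $a\notin O$,
$$I_O=x_aI_{O+a}-\sum_Cw(C)\,I_{O+C},$$
where the sum is over the pieces that contain $a$ and miss $O$.
\end{LMA}
\begin{proof}
Let $Q$ be the identity matrix plus the weighted Laplacian of $\HH$. Let $Q(W)$ be obtained by deleting the rows and columns in $W$. By the matrix--tree theorem, $\det Q(W)$ enumerates the forests counted by $I_W$, with one vertex marked in each component that misses $W$. Hence
$$I_O=\sum_M(-1)^{|M|}\y^M\det Q(O\cup V(M)),$$
summed over the matchings $M$ that miss $O$. Indeed, adding $M$ back produces the forests counted by $I_O$, with each component $T$ that misses $O$ marked at a vertex or, with a minus sign, at an edge. The markings of $T$ contribute $|V(T)|-|E(T)|=1$.

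Expand the determinants by the cycles of permutations. This expresses $I_O$ as a sum over the families of vertex--disjoint pieces that miss $O$. Each piece contributes $-w(C)$, and each uncovered vertex $v\notin O$ contributes $x_v$. Now sort the families by the piece, if any, that covers $a$.
\end{proof}

The following induction is the usual one for Shearer's polynomial \cite{SS}. It also gives a proof of Purbhoo's theorem that does not use stable polynomials.

\begin{proof}[Proof of Theorem \ref{main}(c)]
Loops occur in no forest, so we may assume that there are none. If $e$ and $f$ are parallel then $I(\G)_{ef}=0$ and $\Delta\gg0$. Otherwise let $e=oa$ and $f=ob$ with $a\neq b$, and let $\HH:=\G\drop\{e,f\}$. Put $\rho(O):=I_{O+b}/I_O$ if $b\notin O$, and $\rho(O):=0$ if $b\in O$.

We claim that $\rho(O)-\rho(O')$ is subtraction--free whenever $O\subseteq O'$, and we argue by downward induction on $|O|$. By telescoping it suffices to treat $O'=O+v$ with $v\notin O$. The case $b\in O'$ is trivial. Otherwise apply Lemma \ref{rec} at $v$ to both $I_O$ and $I_{O+b}$. The terms involving $x_v$ cancel, leaving
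$$I_{O+v}I_{O+b}-I_OI_{O+v+b}
=\sum_Cw(C)\,I_{O+C}\,I_{O+v}\,\bigl[\rho(O+v)-\rho(O+C)\bigr],$$
where $C$ contains $v$ and misses $O$. The right side is subtraction--free by induction. The left side is $I_OI_{O+v}[\rho(O)-\rho(O+v)]$, which proves the claim. For $O=\{o\}$ and $v=a$ the left side is $\Delta$.
\end{proof}

\section{Three--Terminal Networks.}

5.1. \ \textsc{two inequalities.}\\

A \emph{network} is a graph $\Gamma$ with nonnegative real edge weights and three distinct terminals $1,2,3$. Let $N$ be the total weight of the forests with the terminals in three different components. The empty forest shows that $N>0$. Let $Na_i$ be the weight of the forests that join the other two terminals to each other but not to $i$. Let $Nd$ be the weight of the forests that join all three. Call $(a_1,a_2,a_3,d)$ the \emph{signature} of $\Gamma$, and put
$$\sigma(a):=a_1a_2+a_1a_3+a_2a_3,\qquad \tau:=d-\sigma(a).$$
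Adding an edge of weight $y$ between terminals $1$ and $2$ increases $a_3$ by $y$ and increases $d$ by $y(a_1+a_2)$. It leaves $a_1$, $a_2$ and $\tau$ unchanged. The same holds for the other two pairs.

A polynomial is \emph{stable} if it is identically zero or has no zero with all variables in the open upper half--plane. Derivatives of stable polynomials are stable. By Theorem 5.6 of Br\"and\'en \cite{Br}, the Rayleigh differences of a real multiaffine stable polynomial are nonnegative at all real points.

For $u\in\mathbb{R}^V$ and a forest $F$, let $u^F$ be the vector indexed by the components $T$ of $(V,F)$, with entries $\sum_{v\in T}u_v$. Let $\delta_v$ be the unit vector at $v$. The following is Theorem 4.2 and Lemma 5.1 of Purbhoo \cite{Pu}, expanded by the Binet--Cauchy formula.

\begin{THM}[Purbhoo]\label{stable}
For nonnegative weights $\y$ and nonzero vectors $u_1,\ldots,u_k\in\mathbb{R}^V$, the polynomial
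$$P(\z)=\sum_{K\subseteq\{1,\ldots,k\}}\z^K\sum_{F}\y^F
\det\bigl(\langle u_i^F,u_j^F\rangle\bigr)_{i,j\in K}$$
is stable. The inner sum is over all forests.
\end{THM}

\begin{LMA}\label{upper}
Every network satisfies $\tau d\leq a_1a_2a_3$.
\end{LMA}
\begin{proof}
Let $p_{ij}$ be the probability that the random forest joins $i$ to $j$, and let $p$ be the probability that it joins all three terminals. Apply Theorem \ref{stable} to $\delta_1,\delta_2,\delta_3$. Up to a positive factor,
$$P=1+\sum_iz_i+\sum_{i<j}(1-p_{ij})z_iz_j+\Bigl(1-\sum_{i<j}p_{ij}+2p\Bigr)z_1z_2z_3.$$
Therefore
$$\Delta P\{1,2\}=p_{12}(1+z_3)^2-2p\,(1+z_3)z_3+p_{13}p_{23}\,z_3^2$$
is nonnegative for all real $z_3$, and so $p^2\leq p_{12}p_{13}p_{23}$. In terms of the signature this reads
$$d^2(1+a_1+a_2+a_3+d)\leq(a_1+d)(a_2+d)(a_3+d),$$
which simplifies to the claim.
\end{proof}

The next inequality is the analogue for forests of one proved by Gladkov \cite{Gl} for bond percolation.

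\begin{LMA}\label{lower}
Every network satisfies $\tau\geq0$.
\end{LMA}
\begin{proof}
We use induction on the number of edges. Loops and edges between terminals can be deleted without changing $\tau$. If no edge meets a terminal then $\tau=0$. So, by symmetry, let $g$ join terminal $3$ to a nonterminal $v$.

Use superscripts $0$ and $1$ for $\Gamma\drop g$ and $\Gamma/g$. Then $N=N^0+y_gN^1$. The signature of $\Gamma$ is the average of the other two signatures, with weights $1-\theta$ and $\theta:=y_gN^1/N$. Since $\sigma$ is a quadratic form,
$$\tau=(1-\theta)\tau^0+\theta\tau^1+\theta(1-\theta)\,\sigma(a^1-a^0).$$
It remains to show that $\sigma(a^1-a^0)\geq0$. Now $\sigma(a)$ is the determinant of the binary quadratic form
$$q_a(s,t):=a_2s^2+a_1t^2+a_3(s-t)^2,$$
which is linear in $a$. So it suffices to prove that $q_{a^1}(s,t)\geq q_{a^0}(s,t)$ when $s^2+t^2=1$.

Apply Theorem \ref{stable} to $\Gamma\drop g$ with
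$$u_1=\delta_3,\qquad u_2=t\delta_1-s\delta_2,\qquad u_3=s\delta_1+t\delta_2,\qquad u_4=\delta_v.$$
For $K=\{1,2\}$ and $K=\{1,2,3\}$ the Gram determinant depends only on how $F$ partitions the terminals:
$$\begin{array}{c|ccccc}
K & 1|2|3 & 13|2 & 23|1 & 12|3 & 123\\ \hline
\{1,2\} & 1 & s^2 & t^2 & (s-t)^2 & 0\\
\{1,2,3\} & 1 & 0 & 0 & 0 & 0
\end{array}$$
Now add $4$ to $K$. The determinant is zero if $F$ joins $v$ to $3$. Otherwise $F$ is a forest of $\Gamma/g$. In that case $u_1^F$ and $u_4^F$ are distinct unit vectors, and the determinant is that of the remaining vectors with these two coordinates deleted. This is the tabulated value for the partition of the terminals in $\Gamma/g$. Consequently
$$\frac{\partial^2P}{\partial z_1\partial z_2}
=N^0(1+q_{a^0})+N^0z_3+N^1(1+q_{a^1})z_4+N^1z_3z_4.$$
This polynomial is stable, and its Rayleigh difference is $N^0N^1(q_{a^1}-q_{a^0})$.
\end{proof}

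\vspace{4mm}

5.2. \ \textsc{a planar replacement.}\\

\begin{PROP}\label{star}
Every network has the same signature as a network made of a triangle on the terminals and a star joining them to one new vertex, with nonnegative weights.
\end{PROP}
\begin{proof}
If $\tau=0$, give the triangle the weights $a_1,a_2,a_3$ and give the star zero weights. Otherwise $\tau>0$ by Lemma \ref{lower}, and then all $a_i>0$ by Lemma \ref{upper}. The function
$$\lambda\mapsto\lambda^3a_1a_2a_3-\tau\bigl(\tau+\lambda^2\sigma(a)\bigr)$$
is negative at $0$, and is nonnegative at $1$ by Lemma \ref{upper}. Choose a zero $\lambda\in(0,1]$. Put $b_i:=\lambda a_i$ and $d':=\tau+\sigma(b)$, so that $b_1b_2b_3=\tau d'$.

Give the edge of the star at terminal $i$ the weight $t_i:=d'/b_i$. For the star alone,
$$N=1+t_1+t_2+t_3=1+\sigma(b)/\tau=d'/\tau.$$
Its signature is
$$\frac1N\,(t_2t_3,\ t_1t_3,\ t_1t_2,\ t_1t_2t_3)=(b_1,b_2,b_3,d').$$
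Adding a triangle with weight $(1-\lambda)a_i$ on the edge opposite $i$ changes $b$ to $a$ and preserves $\tau$.
\end{proof}

Suppose that $\Gamma$ is a subgraph of $\G$ that meets the remaining edges only at its terminals. Whether a forest of $\Gamma$ and a set of remaining edges have an acyclic union depends on the former only through its partition of the terminals. So replacing $\Gamma$ by a network with the same signature multiplies $I(\G)$, as a polynomial in the remaining weights, by a positive constant.

\section{Negatively Correlated Pairs of Edges.}

6.1. \ \textsc{proof of the main theorem.}\\

\begin{proof}[Proof of Theorem \ref{main}(a)]
We may assume that $\G$ is loopless. By part (c) we may also assume that $e=ab$ and $f=cd$ have four distinct ends. By Lemma \ref{link}, after exchanging $c$ and $d$ if necessary, there is no $(ad,bc)$--linkage. By Theorem \ref{web}, the simple graph underlying $\G$ is a spanning subgraph of a web with frame $abdc$.

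Fix positive weights on the edges other than $e$ and $f$. Add any missing edges of the rib, with weight zero. For each triangular face $T$, the edges of $\G$ that meet $X_T$ form a network $\Gamma_T$ whose terminals are the vertices of $T$. Replace it by the star and triangle of Proposition \ref{star}, drawn inside $T$. This multiplies $\Delta$ by a positive constant.

Draw parallel edges next to one another, with $e$ and $f$ outermost. The result is a plane graph with nonnegative weights, and with $e$ and $f$ on its outer face. Its Rayleigh difference is nonnegative by part (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
One direction is Proposition \ref{crossed}. For the other, let $e$ and $f$ be uncrossed and use induction on $|E|$. The polynomial $I(\G)$ is the product of those of the blocks, so we may assume that $\G$ is $2$--connected and loopless. By part (c) we may assume that $e$ and $f$ have four distinct ends.

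Suppose that $\G$ is a two--sum of $\G_1$ and $\G_2$ along $g$, each having at least three edges. Both are $2$--connected proper minors of $\G$. Following Wagner \cite{Wa}, put $L:=I(\G_1)$ and $M:=I(\G_2)$, so that
$$I(\G)=L^gM_g+L_gM^g-L_gM_g.$$
If $e$ and $f$ both lie in $\G_1$ then $\Delta=M_g^2\,\Delta L\{e,f\}$, evaluated at $y_g=(M^g-M_g)/M_g$. Here $M^g-M_g$ enumerates the forests of $\G_2\drop g$ that join the ends of $g$. So the substitution is subtraction--free, and induction applies. The case of $\G_2$ is symmetric.

If $e$ lies in $\G_1$ and $f$ lies in $\G_2$, then multiplying $2\times2$ determinants gives
$$\Delta=\Delta L\{e,g\}\cdot\Delta M\{g,f\}.$$
Some cycle of $\G_2$ contains $g$ and $f$, so $\G_1$ with $f$ in place of $g$ is a minor of $\G$. Hence $e$ and $g$ are not crossed in $\G_1$. Likewise $g$ and $f$ are not crossed in $\G_2$, and induction applies again.

We are left with $\G$ simple and $3$--connected. Place it in a web as in part (a). If $X_T\neq\none$, then $V(T)$ separates $X_T$ from some vertex of the frame. By $3$--connectivity, the component of $\G-V(T)$ containing that vertex has neighbours at all three vertices of $T$. Contracting this component shows that $\Gamma_T$ stays planar when a vertex adjacent to its three terminals is added. So $\Gamma_T$ can be drawn inside $T$. Thus $\G$ itself has a plane drawing with $e$ and $f$ on a common face, and part (b) applies.
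\end{proof}

\vspace{4mm}

6.2. \ \textsc{consequences and open cases.}\\

\begin{CORO}
Let $A$ and $B$ be disjoint sets of edges such that no edge of $A$ is crossed with an edge of $B$. Then for all $\y>\zero$,
$$\Pr[A\cup B\subseteq F]\leq\Pr[A\subseteq F]\cdot\Pr[B\subseteq F].$$
\end{CORO}
\begin{proof}
We may assume that $A\cup B$ is a forest. Order $A$ and $B$, and let $A_i$ and $B_j$ be their initial segments. Put $\pi(i,j):=\Pr[A_i\cup B_j\subseteq F]$. Uncrossed pairs stay uncrossed in minors, so Theorem \ref{main}(a) for $\G/(A_i\cup B_j)$ gives
$$\pi(i+1,j+1)\,\pi(i,j)\leq\pi(i+1,j)\,\pi(i,j+1).$$
Multiply these inequalities over all $i$ and $j$.
\end{proof}

\begin{CORO}
Add a new edge $e=ab$ to $\G$. If $e$ and $f$ are not crossed in $\G+e$, then the probability that the random forest of $\G$ joins $a$ to $b$ is a nondecreasing function of $y_f$.
\end{CORO}
\begin{proof}
With $Z:=I(\G+e)$ this probability is $1-Z_e/Z^e$. Its derivative in $y_f$ is $\Delta Z\{e,f\}/(Z^e)^2$.
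\end{proof}

In summary, the Rayleigh difference of an uncrossed pair is always nonnegative. It is subtraction--free if the graph is planar or the edges are adjacent. Conjecture \ref{wagner} asks for the multiplier $1$, and this remains open even for adjacent edges (Conjecture 5.3 of \cite{Wa}). For disjoint edges of a nonplanar graph our argument gives no multiplier, because the weights in Proposition \ref{star} come from a root of a cubic. The Forest Conjecture is now reduced to crossed pairs, for which Proposition \ref{crossed} shows that no subtraction--free formula exists.

\begin{thebibliography}{99}

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant, \emph{Log--concave polynomials III: Mason's ultra--log--concavity conjecture for independent sets of matroids}, Proc. Amer. Math. Soc. \textbf{152} (2024).

\bibitem{Br} P. Br\"and\'en, \emph{Polynomials with the half--plane property and matroid theory}, Adv. Math. \textbf{216} (2007).

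\bibitem{BH} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. \textbf{192} (2020).

\bibitem{CJSSS} S. Caracciolo, J.L. Jacobsen, H. Saleur, A.D. Sokal, and A. Sportiello, \emph{Fermionic field theory for trees and forests}, Phys. Rev. Lett. \textbf{93} (2004).

\bibitem{CW} Y.-B. Choe and D.G. Wagner, \emph{Rayleigh matroids}, Combin. Probab. Comput. \textbf{15} (2006).

\bibitem{CR} R.A. \c{C}i\c{c}eksiz and M. Ravichandran, \emph{Negative correlations for forests and the $q<1$ random cluster model}, arXiv:2610.00549.

\bibitem{Gl} N. Gladkov, \emph{A strong FKG inequality for multiple events}, Bull. London Math. Soc. \textbf{56} (2024).

\bibitem{GP} I. Gorodezky and I. Pak, \emph{Generalized loop--erased random walks and approximate reachability}, Random Structures Algorithms \textbf{44} (2014).

\bibitem{GW} G.R. Grimmett and S.N. Winkler, \emph{Negative association in uniform forests and connected graphs}, Random Structures Algorithms \textbf{24} (2004).

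\bibitem{GJ} H. Guo and M. Jerrum, \emph{A polynomial--time approximation algorithm for all--terminal network reliability}, SIAM J. Comput. \textbf{48} (2019).

\bibitem{GJL} H. Guo, M. Jerrum, and J. Liu, \emph{Uniform sampling through the Lov\'asz Local Lemma}, J. ACM \textbf{66} (2019).

\bibitem{Gu} A. Gupta, \emph{Edges of the uniform random forest of $K_n$ are pairwise negatively correlated for every $n$}, arXiv:2609.26134.

\bibitem{Ka} J. Kahn, \emph{A normal law for matchings}, Combinatorica \textbf{20} (2000).

\bibitem{LL} J. Leake and A. Li, \emph{Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model}, arXiv:2611.05228.

\bibitem{McD} C. McDiarmid, \emph{General percolation and random graphs}, Adv. in Appl. Probab. \textbf{13} (1981).

\bibitem{Pu} K. Purbhoo, \emph{Negative correlation for spanning forests}, arXiv:2612.21051.

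\bibitem{Re} D. Reimer, \emph{Proof of the van den Berg--Kesten conjecture}, Combin. Probab. Comput. \textbf{9} (2000).

\bibitem{SS} A.D. Scott and A.D. Sokal, \emph{The repulsive lattice gas, the independent--set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005).

\bibitem{SW} C. Semple and D. Welsh, \emph{Negative correlation in graphs and matroids}, Combin. Probab. Comput. \textbf{17} (2008).

\bibitem{Sey} P.D. Seymour, \emph{Disjoint paths in graphs}, Discrete Math. \textbf{29} (1980).

\bibitem{Th} C. Thomassen, \emph{$2$--linked graphs}, European J. Combin. \textbf{1} (1980).

\bibitem{Wa} D.G. Wagner, \emph{Negatively correlated random variables and Mason's conjecture}, arXiv:math/0602648; Ann. Comb. \textbf{12} (2008).

\end{thebibliography}

\end{document}
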